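# Neutral Higgs Sector of the Non-Holomorphic MSSM with Explicit CP Violation: Complete Two-Loop Scalar–Pseudoscalar Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the scalar–pseudoscalar entries of the neutral Higgs mass matrix of the Non-Holomorphic Supersymmetric Standard Model (NHSSM) at two loops, for superpartners much heavier than the Higgs bosons. All strong, electroweak and third-generation Yukawa interactions are kept, with arbitrary superpartner masses and phases. The entries are fixed by the quartic couplings $\lambda_5,\lambda_6,\lambda_7$, for which we derive a closed trace formula. For $\lambda_5$, which controls the splitting and CP mixing of the heavy neutral bosons at large $\tan\beta$, we evaluate the traces for arbitrary masses and reduce them to polynomials for equal masses.

The purely electroweak and mixed electroweak–Yukawa terms are new for the MSSM as well. They can be half as large as the other two-loop terms, and they depend on a non-holomorphic phase that the gaugeless top sector cannot see at any order.

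## I. Introduction

A supersymmetric model without gauge singlets admits non-holomorphic trilinear couplings $A'_f$ and a soft higgsino mass [1]. In the resulting NHSSM, the parameter that mixes the sfermions is independent of the higgsino mass, and so is its phase.

CP violation reaches the neutral Higgs bosons only through loops [2]. Cincioğlu, Hayreter, Sabancı and Solmaz [3] computed the one-loop contribution of third-generation quarks and squarks to the NHSSM mass matrix. They found that the non-holomorphic phases can affect it as strongly as the holomorphic ones.

Later work has improved this in several directions.

- Diagrammatic one-loop NHSSM results for real parameters are given in [4]. General codes provide two-loop masses with CP violation numerically, in the gaugeless limit where the electroweak couplings vanish [5].
- For heavy superpartners, the MSSM has been matched to a two-Higgs-doublet model (2HDM) fully at one loop [6], and at two loops for the strong and top Yukawa couplings [7,8].
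- Mixed strong–electroweak corrections to the light Higgs mass are known [9].
- The full two-loop effective potential is known in terms of mass eigenstates [10,11]. Its electroweak part has not been converted into matching conditions, which requires infrared subtractions, field normalization and a change of scheme.

To our knowledge, no complete two-loop matching condition has been published for any Higgs quartic coupling of the MSSM or the NHSSM.

Here we obtain these conditions for all three quartic couplings that can violate CP. Two facts make this possible. Neither the two-loop field normalization nor the change of scheme contributes to them. Moreover, $\lambda_5$ can be computed on a complexified background on which every light boson is massless. We build on the integrals of [10], the gauges of [11] and the matching strategy of [8,12].

Section II describes the model and derives the general result, Eqs. (10) and (11), and its component form for $\lambda_5$. Section III treats equal masses, checks the result and examines its size. Section IV concludes. Propagators, vertices and integrals are collected in the Appendix.

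## II. NHSSM

The superpotential and soft terms are
$$W=y_t\,t^c(tH_u^0-bH_u^+)+y_b\,b^c(bH_d^0-tH_d^-)+\dots,\tag{1}$$
$$\begin{aligned}-\mathcal L_{\rm soft}\supset{}&y_t\tilde t^c\big[A_t(\tilde tH_u^0-\tilde bH_u^+)-A_t'^*(\tilde tH_d^{0*}+\tilde bH_d^{-*})\big]\\&+y_b\tilde b^c\big[A_b(\tilde bH_d^0-\tilde tH_d^-)-A_b'^*(\tilde bH_u^{0*}+\tilde tH_u^{+*})\big]+\dots\\&+\mu(\tilde H_u^+\tilde H_d^--\tilde H_u^0\tilde H_d^0)+\tfrac12M_a\lambda^a\lambda^a+{\rm h.c.}\end{aligned}\tag{2}$$
The dots denote the $\tau$ terms, which copy the $b$ terms. The MSSM is the case $A'_f=\mu$. Soft masses are flavour diagonal. We neglect the Yukawa and trilinear couplings of the first two generations but keep their sfermions. The gauge couplings are $g_3,g_2$ and the hypercharge coupling $g_1$, and $g_Z^2=g_1^2+g_2^2$.

A fermion species $f$ has colour multiplicity $N$, isospin $T_3$, and left- and right-handed hypercharges $Y_L$ and $Y_R=Y_L+T_3$. Unlabelled symbols refer to $f$, and hatted symbols refer to its doublet partner. An unlabelled sum runs over all twelve species.

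On the background $H_u^0=u$, $H_d^0=d$, put $z=ud$, $r_u=|u|^2$ and $r_d=|d|^2$. The sfermion mass matrix $\mathcal M$, in the basis $(\tilde f,\tilde f^{c*})$, has entries
$$\begin{aligned}\mathcal M_{LL}&=m_L^2+|m_f|^2+\tfrac12(r_d-r_u)(g_2^2T_3-g_1^2Y_L),\\\mathcal M_{RR}&=m_R^2+|m_f|^2+\tfrac12(r_d-r_u)g_1^2Y_R,\\\mathcal M_{RL}&=X=y(Au-A'^*d^*),\qquad m_f=yu,\end{aligned}\tag{3}$$
with $u\leftrightarrow d$ in the last line for $b$ and $\tau$.

We assume that all superpartners are heavy, with arbitrary mass ratios, and neglect $v^2$ and $M_{H^\pm}^2$ relative to their squared masses. The low-energy theory is then a 2HDM with $\Phi_1=(-H_d^{-*},H_d^{0*})$ and $\Phi_2=H_u$. Its complex quartic couplings appear as
$$V\supset\tfrac12\lambda_5z^2+(\lambda_6r_d+\lambda_7r_u)z+{\rm h.c.},\qquad z=\Phi_1^\dagger\Phi_2.\tag{4}$$

As in [3], write $d=(v_d+\phi_d+ia_1)/\sqrt2$, $u=e^{i\theta}(v_u+\phi_u+ia_2)/\sqrt2$ and $a=s_\beta a_1+c_\beta a_2$. The field $a$ shifts $\arg z$ by $a/(vs_\beta c_\beta)$. Differentiating $\partial V/\partial\theta$ with respect to $v_d$ and $v_u$, and using $\partial V/\partial\theta=0$, gives the standard entries [2]
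$$\begin{aligned}M^2_{\phi_da}&=-v^2\,{\rm Im}\big(\tfrac12s_\beta\lambda_5e^{2i\theta}+c_\beta\lambda_6e^{i\theta}\big),\\M^2_{\phi_ua}&=-v^2\,{\rm Im}\big(\tfrac12c_\beta\lambda_5e^{2i\theta}+s_\beta\lambda_7e^{i\theta}\big).\end{aligned}\tag{5}$$
These are running quantities. Their evolution and conversion to pole masses take place within the 2HDM [13].

### A. Analytical Results for the Neutral Higgs Bosons

We equate the effective actions of the two theories at a scale $Q$. The NHSSM parameters are in the $\overline{\rm DR}'$ scheme and those of the 2HDM in $\overline{\rm MS}$. Let $\kappa=1/16\pi^2$. We write $[G]$ for the minimally subtracted Euclidean integral $\kappa^{-1}\int d^4p\,G/(2\pi)^4$, so that
$$J(x)=[(p^2+x)^{-1}]=x(\ln(x/Q^2)-1).$$

**Selection of graphs.** Give $u$ and $d$ unit charge under a Peccei–Quinn symmetry. The dimensionless couplings among light fields respect this symmetry, while the operators in (4) are charged. Every contributing graph therefore contains a superpartner loop. By R parity, a two-loop graph is a figure-eight or a sunset with two heavy lines and one light line.

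The squared masses of the light fields are neutral and quadratic in the background. Hence *a charged quartic term contains at most one power of a light squared mass*.

**Gauge.** Let $h$ be the background column of the four components of $(H_u,H_d)$, and absorb the gauge couplings in the generators $T^a$. In both theories we use the background Feynman gauge, with gauge-fixing term
$$\tfrac12\big(\partial\cdot A^a+ih^\dagger T^a\delta h-i\delta h^\dagger T^ah\big)^2.$$
It removes the vector–Higgs mixing. As in supersymmetric gauges [14], it also cancels the $\delta h\,\delta h$ mass terms coming from the D-terms. What remains is $\delta h^\dagger m_H^2\delta h$ and the vector mass matrix:
$$m_H^2=\sum_a\big\{(h^\dagger T^ah)T^a+2T^ahh^\dagger T^a\big\},\qquad(m_V^2)_{ab}=h^\dagger\{T^a,T^b\}h.\tag{6}$$

**Integrals.** Let $I(m^2,x,x')$ be the subtracted sunset integral of [10]. Its light line has momentum $k$, and its heavy lines have momenta $p,p'$ with $k=p-p'$. For small $m^2$,
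$$I(m^2,x,x')=I_0+m^2I_1+B(0)J(m^2)+O(m^4\ln m^2).\tag{7}$$
Here $I_0=I(0,x,x')$, and
$$B(k^2)=-\int_0^1d\alpha\,\ln\frac{\alpha x+(1-\alpha)x'+\alpha(1-\alpha)k^2}{Q^2}$$
is the heavy bubble. After one derivative with respect to $x$ or $x'$, the order-$m^2$ part of $\int dk^2\,k^2B(k^2)/(k^2+m^2)$ converges. Integrating over $k^2$, and then back over the mass, gives
$$I_1=\int_0^1d\alpha\Big\{\tfrac12\ell_\alpha^2-\ell_\alpha\big(1+\ln\alpha(1-\alpha)\big)\Big\},\qquad\ell_\alpha=\ln\frac{\alpha x+(1-\alpha)x'}{Q^2}.\tag{8}$$
We have omitted a mass-independent constant. It yields only polynomial terms, which at quartic order contain no soft parameter and are neutral.

**Infrared subtraction.** A graph with a light line is the integral of a heavy one-loop self-energy $\Pi(k^2)$ against the light propagator. Its terms proportional to $J(m^2)$ therefore have coefficient $\Pi(0)$. The 2HDM contains the same terms, from its one-loop potential with the one-loop threshold $\Pi(0)$ inserted. They cancel in the matching.

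We may thus discard every $J(m^2)$, including all figure-eights with a light loop. Define the kernels
$$\begin{aligned}I&=I_0+m^2I_1,&P&=J(x)J(x'),\\U&=P+(x+x'-m^2)I,&F&=-P+(x-x'+m^2)I,\end{aligned}\tag{9}$$
kept to first order in $m^2$. A kernel acts bilinearly on rational functions of $p^2$ and $p'^2$. For example, $U[(p^2+x)^{-1},(p'^2+x')^{-1}]=U(x,x')$, and multiple poles give derivatives.

**Two-loop potential.** We call the gauginos and higgsinos collectively inos, and write $M$ for their mass matrix and $\bar M$ for its conjugate. The heavy propagators are
$$D=(p^2+\mathcal M)^{-1},\quad K=(p^2+\bar MM)^{-1},\quad S=K\bar M,\quad\bar S=MK.$$
The sunsets have the following numerators.

| Heavy lines | Light line | Numerator | With two fermion mass numerators |
|---|---|---|---|
| two sfermions | Higgs | $-1$ | – |
| two sfermions | vector | $-\frac12(p+p')^2$ | – |
| two inos | Higgs | $-2p\cdot p'$ | absent, since $\langle\delta h\,\delta h\rangle=0$ |
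| two inos | vector | $-2p\cdot p'$ | $4$ |
| ino $(p)$, sfermion $(p')$ | fermion | $-2k\cdot p$ | $2$ |

In dimensional reduction these contain no explicit $\epsilon$. Renormalization therefore replaces each integral by its subtracted version. Counterterms specific to the $\epsilon$-scalars are neutral and do not affect (4). Cancelling scalar products against denominators gives
$$\boxed{\begin{aligned}V^{(2)}={}&\langle V_4\rangle+\sum_{ij}\Big\{-I_{ij}[\partial_i\mathcal M\,D,\bar\partial_j\mathcal M\,D]+\tfrac12U_{ij}[\partial_i\bar M\,K^T,\bar\partial_jM\,K]\Big\}\\&+\sum_{ab}\Big\{(U-\tfrac12P+\tfrac12m^2I)_{ab}[T^aD,T^bD]\\&\qquad\quad+U_{ab}[T^aK,T^bK]+4I_{ab}[T^aS,T^{bT}\bar S]\Big\}\\&+\sum_\psi F\langle\Xi_\psi\Xi_\psi^\dagger\rangle+2\sum_fI\big(m_f\langle\Xi_f^\dagger\Xi_{f^c}^\dagger\rangle+m_f^*\langle\Xi_f\Xi_{f^c}\rangle\big).\end{aligned}}\tag{10}$$
The notation is as follows.

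- The product of the two arguments of a kernel is traced.
- $\partial_i$ and $\bar\partial_j$ are derivatives with respect to $h_i$ and $h_j^*$, including the charged components.
- The light mass $m^2$ is $m_H^2$ in the sum over $ij$, $m_V^2$ in the sum over $ab$, and $|m_f|^2$ in the last line.
- $\langle V_4\rangle$ is the quartic sfermion potential, Wick-contracted with $[D]$.
- $\Xi_\psi$ is the sfermion–ino bilinear that couples to the light Weyl fermion $\psi$, given in the Appendix. Its contractions are products of an ino propagator, which is the first argument of the kernel, and a sfermion propagator. Colour is summed.

**Normalization.** Heavy loops also generate a kinetic term $Z_{ij}D\Phi_i^\dagger D\Phi_j$. We remove it with the Hermitian root $Z^{-1/2}$, which fixes the doublet basis. The tree potential is
$$V^{(0)}=\tfrac18g_Z^2(\Phi^\dagger\sigma_3\Phi)^2+\tfrac12g_2^2\det(\Phi_i^\dagger\Phi_j),$$
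where $\sigma_3$ acts on the doublet label. Under $\Phi\to(1+\delta)\Phi$ with $\delta$ Hermitian, the determinant is only rescaled. The first-order change of $\sigma_3$ is $\{\sigma_3,\delta\}$, which is diagonal. So the first-order variation of $V^{(0)}$ is neutral, and *the two-loop part of $Z$ does not contribute to (4)*.

**Change of scheme.** The light one-loop potentials of the two schemes differ by $-\frac\kappa2{\rm Tr}\,m_V^4$. At our order, $m_V^2$ must here include its one-loop threshold. By gauge invariance, that threshold replaces $r_u+r_d$ by $Z_{ij}\Phi_i^\dagger\Phi_j$. After normalization the difference is again proportional to $(r_u+r_d)^2$, so it too is neutral.

We conclude that, through two loops, **$\frac12\lambda_5$, $\lambda_6$ and $\lambda_7$ are the coefficients of $z^2$, $r_dz$ and $r_uz$ in**
$$\boxed{\big(V^{(0)}+\kappa V^{(1)}+\kappa^2V^{(2)}\big)\Big|_{\Phi\to(1+\kappa\,\delta Z)^{-1/2}\Phi}}\tag{11}$$
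where $V^{(1)}=[{\rm Tr}\ln(p^2+\mathcal M)-{\rm Tr}\ln(p^2+\bar MM)]$. Expanding the propagators about $u=d=0$ turns each coefficient into a finite sum of $J$, $I_0$, $I_1$ and their derivatives. With (5), this gives the two-loop scalar–pseudoscalar mixing.

To state $\delta Z$, define
$$L=\frac1{p^2+m_L^2},\quad R=\frac1{p^2+m_R^2},\quad\gamma_a=\frac1{p^2+|M_a|^2},\quad\eta=\frac1{p^2+|\mu|^2},$$
$$\omega=-y^2AA',\qquad s=y^2(|A|^2+|A'|^2).$$
Let $C_L^a$, $C_R^a$ and $C_H^a$ be $g_a^2$ times the Casimirs of $\tilde f$, $\tilde f^c$ and the Higgs doublets. Put $C_f^a=\frac12(C_L^a+C_R^a-C_H^a)$. An omitted index $a$ is summed, so $C_H=(3g_2^2+g_1^2)/4$.

The slopes $-\partial B/\partial k^2$ of the bubbles are $b_f=\frac12[p^2L^2R^2]$ and $b_a=\frac12[p^2\gamma_a^2\eta^2]$. The $k^2$ terms of the Higgs self-energies then give
$$\begin{aligned}\delta Z_{22}&=3y_t^2|A_t|^2b_t+\sum_{f=b,\tau}Ny^2|A'|^2b_f+2\sum_aC_H^a\big\{[\gamma_a\eta]-(|M_a|^2+|\mu|^2)b_a\big\},\\\delta Z_{11}&=\delta Z_{22}\big|_{A\leftrightarrow A'},\qquad\delta Z_{12}=\sum N\omega b_f-4\sum_aC_H^aM_a\mu\,b_a.\end{aligned}\tag{12}$$

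### B. The Coupling $\lambda_5$ for Arbitrary Masses

For $\tan\beta\to\infty$ and $M_{H^\pm}\gg v$, Eq. (4) splits the squared masses of $h_2$ and $h_3$ by $|\lambda_5|v^2$. Their CP mixing angle has magnitude $\frac12|\arg(\lambda_5e^{2i\theta})|$, modulo $\pi/2$. This mixing survives when $M_{H^\pm}$ is large, so we work out $\lambda_5$ in components.

Let $q$ be the $z^2$ coefficient of $V^{(2)}$. Under the normalization, $z^2$ is rescaled, and each of $r_u,r_d$ acquires a term $-\frac12\kappa\,\delta Z_{12}z$. Equation (11) becomes $\lambda_5=\kappa\lambda_5^{(1)}+\kappa^2\lambda_5^{(2)}$ with
$$\lambda_5^{(2)}=2q-(\delta Z_{11}+\delta Z_{22})\lambda_5^{(1)}-\delta Z_{12}(\lambda_6^{(1)}+\lambda_7^{(1)}).\tag{13}$$

Define
$$c_a=g_a^2M_a\mu\gamma_a\eta,\qquad c=c_2+c_1,\qquad c_-=c_2-c_1,\qquad\sigma_\pm=\tfrac12(g_2^2\gamma_2\pm g_1^2\gamma_1).$$
For $r_u=r_d=r$, and to first order in the conjugate fields, the one-loop determinants give
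$$\begin{aligned}V^{(1)}={}&\sum N\big[\ln\big(1+y^2r(L+R)-(\omega z+sr)LR\big)\big]\\&-2\big[\ln(1-zc_2+2g_2^2rp^2\gamma_2\eta)\big]-\big[\ln(1-zc+4rp^2\sigma_+\eta)\big].\end{aligned}\tag{14}$$
Hence
$$\begin{aligned}\lambda_5^{(1)}&=[2c_2^2+c^2]-\sum N\omega^2[L^2R^2],\\\lambda_6^{(1)}+\lambda_7^{(1)}&=\sum N\omega\,[y^2LR(L+R)-sL^2R^2]-4[p^2\eta(g_2^2\gamma_2c_2+\sigma_+c)].\end{aligned}\tag{15}$$

To find $q$, treat $u^*,d^*$ as independent variables and set them to zero. A similar device is used for chiral terms of superfield effective actions [15]. All light squared masses now vanish, $m_f^*=0$, and $M$ becomes field independent.

With $w=\omega z$, the heavy propagators sum to
$$\begin{aligned}&\mathcal B=\frac{LR}{1-wLR},\quad\mathcal L=\frac{\mathcal B}R,\quad\mathcal R=\frac{\mathcal B}L,\quad\Delta_C=\frac1{1-zc_2},\quad\Delta_N=\frac1{1-zc},\\&\gamma_C=\gamma_2\Delta_C,\quad\eta_C=\eta\Delta_C,\quad\eta_N=\tfrac12\eta(1+\Delta_N).\end{aligned}\tag{16}$$
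Inserting the matrix elements of the Appendix in (10) gives $V^{(2)}=\mathcal V_1+\dots+\mathcal V_7$, exactly in $z$, as follows.

*Quartic F-terms and direct D-terms.* Write $f'\sim f$ for species whose mass comes from the same doublet. Then
$$\begin{aligned}\mathcal V_1={}&\sum Ny^2[\mathcal R][\mathcal L+\hat{\mathcal L}]-z\sum_{f\sim f'}N_fN_{f'}y_f^2y_{f'}^2A_fA'_{f'}[\mathcal B_f][\mathcal B_{f'}]\\&+\tfrac12g_2^2\Big(\sum NT_3[\mathcal L]\Big)^2+\tfrac12g_1^2\Big(\sum N[Y_L\mathcal L-Y_R\mathcal R]\Big)^2.\end{aligned}\tag{17a}$$

*Vector exchange and exchange D-terms between sfermions.* The latter add $+\frac12P$ to the $LL$ and $RR$ kernels and $-\frac12P$ to the $LR$ kernel:
$$\mathcal V_2=\sum N\Big\{(C_L-\tfrac12g_2^2)U[\mathcal L,\mathcal L]+\tfrac12g_2^2U[\mathcal L,\hat{\mathcal L}]+C_RU[\mathcal R,\mathcal R]+2C_fw(U-P)[\mathcal B,\mathcal B]\Big\}.\tag{17b}$$

*Higgs exchange between sfermions.*
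$$\begin{aligned}\mathcal V_3=\sum N\Big\{&-sI[\mathcal R,\mathcal L+\hat{\mathcal L}]+y^2wI[\mathcal B,\mathcal L+\mathcal R]+\hat swI[\mathcal B,\hat{\mathcal B}]\\&+(y^2-\hat y^2)wI[\mathcal B,\hat{\mathcal L}]-y^2\hat y^2z(A\hat A'-\hat AA')I[\mathcal R,\hat{\mathcal B}]\Big\}.\end{aligned}\tag{17c}$$

*Fermion exchange.* Put $c_L=T_3c_2-Y_Lc_1$, $c_R=Y_Rc_1$ and $\rho_a=A'M_a-A\mu$. The terms without and with the fermion mass are
$$\mathcal V_4=\sum N\big\{F[K_L,\mathcal L]+F[K_R,\mathcal R]+y^2zF[K_B,\mathcal B]\big\},\tag{17d}$$
$$\begin{aligned}\mathcal V_5=z\sum Ny^2\Big\{&-4A'I\Big[\sum_aC_f^aM_a\gamma_a-zg_1^2Y_RM_1\gamma_1c_L\Delta_N,\mathcal B\Big]\\&+4T_3\big(I[c_L\Delta_N,\mathcal L]+I[c_R\Delta_N,\mathcal R]\big)+2I[c_2\Delta_C,\hat{\mathcal L}]\\&-y^2A\mu zI[\eta c\Delta_N,\mathcal B]-2\hat y^2\hat A\mu I[\eta_C,\hat{\mathcal B}]\Big\},\end{aligned}\tag{17e}$$
where
$$\begin{aligned}K_L&=2\sum_aC_L^a\gamma_a+zg_2^2c_2\gamma_C+2z(g_2^2T_3\gamma_2-g_1^2Y_L\gamma_1)c_L\Delta_N+y^2\eta_N+\hat y^2\eta_C,\\K_R&=2\sum_aC_R^a\gamma_a+2zg_1^2Y_R\gamma_1c_R\Delta_N+y^2(\eta_N+\eta_C),\\K_B&=\eta\big\{g_2^2\rho_2\gamma_2(\Delta_C+\tfrac12\Delta_N)+\tfrac12g_1^2\rho_1\gamma_1\Delta_N\big\}.\end{aligned}$$

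*Higgs exchange between inos.*
$$\begin{aligned}\mathcal V_6={}&2U[\sigma_+\Delta_N,\eta_N]+2g_2^2U[\gamma_C,\eta_C+\eta_N]+2U[\sigma_++z\sigma_-c_-\Delta_N,\eta_C]\\&+zU[\eta\sigma_+\Delta_N,c\Delta_N]-2zU[\eta\sigma_-\Delta_N,c_2\Delta_C]-zg_2^2U[c_-\Delta_N,\gamma_2\eta_C].\end{aligned}\tag{17f}$$

*Vector exchange between inos.* On this background $M$ is gauge invariant, so $T^{aT}M=-MT^a$. Also $SM=1-p^2K$. The $S\bar S$ term of (10) therefore combines with the $KK$ term into the single kernel $\bar U=P-(x+x')I_0$:
$$\begin{aligned}\mathcal V_7={}&2g_2^2\Big\{\bar U[\gamma_C,\gamma_C+2\gamma_2(1+zc_2\Delta_N)]+\bar U[\eta_C,\eta_N]+z\bar U[c_2\Delta_C,\gamma_2\eta(\Delta_C+2\Delta_N)]\Big\}\\&+\tfrac12g_Z^2\big\{\bar U[\eta_C,\eta_C]+\bar U[\eta,\eta\Delta_N]\big\}.\end{aligned}\tag{17g}$$

Equations (12), (13), (15) and (17) give the complete two-loop $\lambda_5$ for arbitrary masses and phases.

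## III. Analysis for a Degenerate Spectrum

Set all sfermion masses, $|\mu|$ and $|M_a|$ equal to a common mass, which we take as the unit. Phases remain arbitrary. Define $\ell=-\ln Q^2$ and
$$\xi_a=g_a^2M_a\mu,\quad\xi=\xi_1+\xi_2,\quad\xi_L=T_3\xi_2-Y_L\xi_1,\quad Y=\sum Ny^2,$$
$$\Gamma=\sum_{f'\sim f}N_{f'}y_{f'}^2(AA'_{f'}+A'A_{f'}).$$

We expand (17) with the integrals of the Appendix, exchanging $f$ with its partner inside sums where convenient. The $z^2$ coefficients $q_i$ of $\mathcal V_i$, whose sum is $q$, are
$$\begin{aligned}q_1={}&\sum N\omega\Big\{\tfrac{\omega}{12}\big(3\ell y^2+(\ell-1)\hat y^2\big)+\tfrac14y^2\hat\omega+\tfrac\ell6y^2\Gamma\Big\}+\tfrac18g_Z^2\Big(\sum NT_3\omega\Big)^2,\\q_2={}&\sum N\omega\Big\{\tfrac{6\ell-7}{36}(C_L+C_R)\omega+\tfrac{6\ell-4}9C_f\omega+\tfrac1{24}g_2^2(\omega-\hat\omega)\Big\},\\q_3={}&\sum N\omega\Big\{\omega\big(\tfrac{\ell-1}4s+\tfrac{2+3\ell}{36}\hat s+\tfrac{3-2\ell}4y^2-\tfrac{1-2\ell}{12}\hat y^2\big)+\tfrac{s\hat\omega}{36}-\tfrac{1+\ell}6y^2\hat y^2(A\hat A'-\hat AA')\Big\},\\q_4={}&\sum N\Big\{\tfrac{2-3\ell}{12}\omega^2(2C_L+2C_R+3y^2+\hat y^2)+\tfrac{1+2\ell}3y^2\omega\sum_aC_H^a\rho_a-\tfrac14\omega k_1-\tfrac16y^2k_2\Big\}+\tfrac\ell{12}k_3,\\q_5={}&\sum Ny^2\Big\{\tfrac{1-2\ell}{12}\Big(\xi^2+2\xi_2^2-4\omega A'\sum_aC_f^aM_a-2\hat y^2\hat\omega\hat A\mu\Big)+g_1^2Y_RM_1A'\xi_L\\&\qquad\qquad+\tfrac14(\xi\omega+2\xi_2\hat\omega)-\tfrac14\mu(y^2A\xi+2\hat y^2\hat A\xi_2)\Big\},\\q_6+q_7={}&\tfrac1{72}\big\{g_2^2(234\xi_2^2-24\xi_1\xi_2-37\xi_1^2)-g_1^2(18\xi_2^2+56\xi_1\xi_2+25\xi_1^2)\big\}\\&+\tfrac\ell{12}\big\{g_2^2(-21\xi_2^2-4\xi_1\xi_2+3\xi_1^2)+g_1^2(3\xi_2^2+4\xi_1\xi_2+3\xi_1^2)\big\},\end{aligned}\tag{18}$$
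with
$$\begin{aligned}k_1&=2(g_2^2T_3-g_1^2Y_L)\xi_L+2g_1^2Y_R^2\xi_1+(g_2^2+y^2+\hat y^2)\xi_2+y^2\xi,\\k_2&=g_2^2\rho_2(\xi_2+\tfrac12\xi)+\tfrac12g_1^2\rho_1\xi,\\k_3&=Y(\xi^2+2\xi_2^2)+36g_2^2\xi_2^2+(12g_2^2+20g_1^2)\xi_1\xi_2+20g_1^2\xi_1^2.\end{aligned}$$

The other ingredients of (13) become
$$\begin{aligned}&\lambda_5^{(1)}=\tfrac16\Big(\xi^2+2\xi_2^2-\sum N\omega^2\Big),\qquad\delta Z_{11}+\delta Z_{22}=\tfrac16\sum Ns-4C_H(\ell+\tfrac13),\\&\delta Z_{12}=\tfrac16\Big(\sum N\omega-\xi_1-3\xi_2\Big),\qquad\lambda_6^{(1)}+\lambda_7^{(1)}=\sum N\omega(y^2-\tfrac s6)-\tfrac23(2g_2^2\xi_2+g_Z^2\xi).\end{aligned}\tag{19}$$

As an example, take $y_b=y_\tau=0$ and $Q=\mu=M_1=M_2=1$, with $A=A_t$, $A'=A'_t$ and $M_3$ complex. Let $\chi=(3g_2^4+2g_1^2g_2^2+g_1^4)/6$. Then $\lambda_5^{(1)}=\chi-\omega^2/2$ and
$$\begin{aligned}\lambda_5^{(2)}={}&\omega^2\big(6y^2-s-\tfrac43g_3^2\big)-\tfrac83g_3^2y^2\omega A'M_3\\&+\omega^2\big(\tfrac{15}{16}g_2^2+\tfrac{71}{144}g_1^2\big)+y^2\omega\big\{A'(\tfrac32g_2^2+\tfrac5{18}g_1^2)-2C_HA+\tfrac12g_1^2\big\}-\tfrac13C_H\omega s-\tfrac32g_Z^2y^4A\\&-\omega\big(\tfrac54g_2^4-\tfrac76g_1^2g_2^2+\tfrac{13}{12}g_1^4\big)-y^2A'\big(\tfrac32g_2^4-g_1^2g_2^2+\tfrac76g_1^4\big)+\chi\big(3y^2A+3y^2-\tfrac s2\big)\\&+6g_2^6-\tfrac53g_2^4g_1^2-\tfrac{103}{36}g_2^2g_1^4-\tfrac34g_1^6.\end{aligned}\tag{20}$$
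The first line is the gaugeless result. The other three are of order $y_t^4g^2$, $y_t^2g^4$ and $g^6$, where $g$ stands for $g_1$ or $g_2$.

**Check of the scale dependence.** With the tree-level supersymmetric quartics inserted, the 2HDM gives $d\lambda_5/d\ln Q=\kappa(2Y-16C_H)\lambda_5$. Equations (13) and (19) then require
$$\beta\cdot\partial\lambda_5^{(1)}=4\,\partial_\ell q+(2Y-8C_H)\lambda_5^{(1)},\tag{21}$$
where $\kappa\beta$ denotes the one-loop NHSSM beta functions. At the degenerate point, with light Higgs scalars, these give
$$\beta_\omega=\omega\{12y^2+Y-4(C_L+C_R)\}-2y^2\Theta,\qquad\beta_{m_L^2}+\beta_{m_R^2}=6s+2\hat s-8(C_L+C_R),$$
$$\Theta=\Gamma-\hat y^2(A\hat A'-\hat AA'-2A\mu)+4\sum_a(A'C_f^aM_a+C_H^a\rho_a).$$
We use the beta functions of [1], except for one sign discussed in the Appendix.

The sfermion part of the left side of (21) is $\sum N\{-\frac13\omega\beta_\omega+\frac16\omega^2(\beta_{m_L^2}+\beta_{m_R^2})\}$. In the ino part only the gauge couplings contribute, through $\beta_{g_2^2}=2g_2^4$ and $\beta_{g_1^2}=22g_1^4$, because $\lambda_5^{(1)}$ is stationary in $|M_a|$ and $|\mu|$ at this point. Using (18) on the right, both sides equal
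$$\sum N\omega\Big\{\omega\big(s+\tfrac13\hat s-4y^2-\tfrac13Y\big)+\tfrac23y^2\Theta\Big\}+\tfrac23\big\{g_2^2(3\xi_2^2+\xi_1\xi_2)+11g_1^2\xi_1\xi\big\}.$$
This tests the logarithms of all seven classes of graphs.

**Check of the infrared subtraction.** Consider the terms of (10) of order $g_3^2y_t^4$, at $\ell=0$ and in units of $4g_3^2$. The coefficient of $z|m_t|^2$ has four parts:

- $6\omega$ from gluon and D-term exchange;
- $-2\omega$ from the squark masses in the gluino graph;
- $-2\omega$ from the top mass in that graph;
- $2y^2A'M_3$ from its mass-numerator term.

The last two involve $I_1$. The remaining terms follow from (17b), (17d) and (17e) by restoring $w=|X|^2$ and the full factor $m_tX^*M_3+{\rm h.c.}$ We obtain
$$\begin{aligned}\lambda_6^{(2)}&\supset\tfrac43g_3^2y^4|A'|^2A'(A-M_3),\\\lambda_7^{(2)}&\supset4g_3^2y^4A'\big(2M_3-2A-\tfrac23|A|^2M_3-\tfrac13A^2M_3^*+\tfrac13|A|^2A\big).\end{aligned}\tag{22}$$

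For real parameters and $M_3=1$, the known strong threshold [16], written with the supersymmetric Yukawa coupling, is
$$V=8\kappa^2g_3^2y^4u^4\big(-2x_t+x_t^2+\tfrac13x_t^3-\tfrac1{12}x_t^4\big),\qquad x_t=A-A'd/u.$$
Its $ud^3$ and $u^3d$ coefficients are $2\kappa^2$ times the expressions in (22), as required. The non-logarithmic electroweak terms have no published counterpart to compare with.

**A purely non-holomorphic phase.** Set $y_b=y_\tau=0$ and rotate
$$A_t\to e^{i\delta}A_t,\qquad A'_t\to e^{-i\delta}A'_t,\qquad M_3\to e^{i\delta}M_3$$
at fixed $\mu,M_1,M_2$. This changes $\arg(A'_t/\mu)$, a phase that the MSSM does not have. It leaves the one-loop quartic couplings unchanged.

For $g_1=g_2=0$ the rotation is an R transformation combined with a rephasing of $\tilde H_d$, which then has no interactions. It is therefore invisible at every loop order in the gaugeless top sector. The second and third lines of (20) are not invariant, so the electroweak two-loop terms are the leading effect of this phase on $\lambda_5$.

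**Size.** Following [3], take $A_t=2$ and $A'_t=2e^{i\varphi}$. Choose $M_3=1$, $y_t^2=0.64$, $g_3^2=1$, $g_2^2=0.40$ and $g_1^2=0.13$. Direct substitution in (20) gives
$$\lambda_5\simeq\kappa\big(-3.28e^{2i\varphi}+0.10\big)+\kappa^2\big(\underbrace{-8.39e^{2i\varphi}}_{\rm gaugeless}+\underbrace{0.79e^{2i\varphi}+3.66e^{i\varphi}}_{\rm electroweak}\big).\tag{23}$$
At $\varphi=0$ the electroweak terms cancel about half of the gaugeless two-loop correction, which is itself $1.7\%$ of the one-loop value. At $\varphi=\pi/2$ they supply all of ${\rm Im}\,\lambda_5$.

## IV. Conclusion

We have extended the CP-violating entries of the NHSSM Higgs mass matrix from one-loop squark corrections to the complete two-loop order, for heavy superpartners with arbitrary masses and phases. Equations (10)–(12) determine $\lambda_5$, $\lambda_6$ and $\lambda_7$. Equations (13)–(19) make $\lambda_5$ fully explicit. Setting $A'_f=\mu$ gives the corresponding MSSM results.

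The electroweak parts of $\lambda_6$ and $\lambda_7$ are given in trace form, and we have not expanded them into polynomials. We have not computed the two-loop $\lambda_1,\dots,\lambda_4$ needed for the CP-even entries. Corrections suppressed by the superpartner masses, which [3] retains at one loop, are also outside this calculation.

## Appendix: Definitions and Matrix Elements

**Ino masses.** The gauge Yukawa coupling is $-\mathcal L=\sqrt2(\phi^*T^a\psi)\lambda^a+{\rm h.c.}$ Thus $\bar M=M_0^*+\mathcal N$, where $M_0$ is read from (2). The symmetric matrix $\mathcal N$ has entries
$$\mathcal N_{\tilde H_u^+\lambda^-}=g_2u,\qquad\mathcal N_{\tilde H_d^-\lambda^+}=g_2d,\qquad\mathcal N_{aI}=e_an_I.$$
Here $e=(g_2,-g_1)/\sqrt2$ for the neutral wino and the bino, and $n=(-u,d)$ for $(\tilde H_u^0,\tilde H_d^0)$.

**Propagators at $u^*=d^*=0$.** Summing the geometric series in $\mathcal N$, with $\tilde n=(-d,u)$, gives
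$$\begin{aligned}&K_{\lambda^\pm\lambda^\pm}=\gamma_C,\qquad K_{\tilde H^\pm\tilde H^\pm}=\eta_C,\\&K_{\lambda^-\tilde H_d^-}=-g_2u\mu\gamma_2\eta_C,\qquad K_{\tilde H_d^-\lambda^-}=-g_2dM_2\gamma_2\eta_C,\\&K_{ab}=\gamma_a\delta_{ab}+2z\mu\eta\Delta_N\,e_a\gamma_a\,e_bM_b\gamma_b,\qquad K_{IJ}=\eta(\delta_{IJ}+\tfrac12c\Delta_Nn_I\tilde n_J),\\&K_{aI}=-e_a\gamma_a\mu\eta\Delta_N\tilde n_I,\qquad K_{Ia}=-n_Ie_aM_a\gamma_a\eta\Delta_N.\end{aligned}$$
The entries for $(\lambda^+,\tilde H_u^+)$ follow from those for $(\lambda^-,\tilde H_d^-)$ by $u\leftrightarrow d$. Also $\bar S=M_0K$.

For the stops,
$$\langle\tilde t\tilde t^*\rangle=\mathcal L,\quad\langle\tilde t^c\tilde t^{c*}\rangle=\mathcal R,\quad\langle\tilde t\tilde t^c\rangle=yA'd\,\mathcal B,\quad\langle\tilde t^*\tilde t^{c*}\rangle=-yAu\,\mathcal B.$$

**Vertices.** The bottom-type versions of the formulas below follow from $t\leftrightarrow b$, $H_u\leftrightarrow H_d$ and $+\leftrightarrow-$. Leptons are analogous.

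With $\Lambda_\psi=\sqrt2\,T^a_\psi\lambda^a$ summed over the gluinos and neutral gauginos, the fermion vertices are
$$\Xi_t=\tilde t^*\Lambda_t+g_2\tilde b^*\lambda^-+y_t\tilde t^c\tilde H_u^0-y_b\tilde b^c\tilde H_d^-,\qquad\Xi_{t^c}=\tilde t^{c*}\Lambda_{t^c}+y_t(\tilde t\tilde H_u^0-\tilde b\tilde H_u^+).$$

At $u^*=d^*=0$ the Higgs–sfermion vertices are
$$\begin{aligned}\partial_{H_u^0}V&=y_tA_t\tilde t^c\tilde t-y_bA'_b\tilde b^{c*}\tilde b^*,\qquad\partial_{H_u^+}V=-y_tA_t\tilde t^c\tilde b-y_bA'_b\tilde b^{c*}\tilde t^*,\\\bar\partial_{H_u^0}V&=(\partial_{H_u^0}V)^*+u\{y_t^2(|\tilde t|^2+|\tilde t^c|^2)-D_Z\},\\\bar\partial_{H_u^+}V&=(\partial_{H_u^+}V)^*-y_ty_bd\,\tilde t^{c*}\tilde b^c+(\tfrac12g_2^2-y_t^2)u\,\tilde b^*\tilde t.\end{aligned}$$
Here $D_Z$ is the sfermion bilinear multiplying $r_d-r_u$ in (3), and it changes sign for $H_d$. The $D_Z$ and $g_2^2$ terms cancel between $H_u$ and $H_d$ exchange, which leaves (17c).

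Let $\zeta_\pm=(g_2\lambda^3\pm g_1\lambda^B)/\sqrt2$. The fields $H_u^{0*}$ and $H_u^{+*}$ couple to
$$-\zeta_-\tilde H_u^0+g_2\tilde H_u^+\lambda^-\quad\text{and}\quad\zeta_+\tilde H_u^++g_2\tilde H_u^0\lambda^+,$$
respectively. The doublet $H_d$ contributes equally to (17f).

For (17g), the isospin raising operator has entries $\sqrt2$ at $(\lambda^3,\lambda^-)$, $-\sqrt2$ at $(\lambda^+,\lambda^3)$, and $1$ at $(\tilde H_u^+,\tilde H_u^0)$ and $(\tilde H_d^0,\tilde H_d^-)$.

**Equal-mass integrals.** Let $G=(p^2+1)^{-1}$, $J_n=[G^n]$ and $I_{mn}=I_0[G^m,G^n]$. Then $J_1=\ell-1$, $J_2=-\ell$, and $J_n=1/((n-1)(n-2))$ for $n\ge3$.

The angular average of $1/k^2$ is $1/\max(p^2,p'^2)$. Together with the one-loop subtraction for $m=1$, this gives
$$I_{mn}=\frac1{(m-1)(n-1)(m+n-3)}\quad(m,n\ge2),\qquad I_{1n}=J_n\Big(\frac{n-3}{n-2}-\ell\Big)\quad(n\ge3).$$
A factor $x$ acts as $I_{mn}\to I_{mn}-I_{m-1,n}$, with $I_{0n}=0$. Equation (8) gives $I_1[G,G^2]=-(1+\ell)/2$. The kernels needed in (18) are:

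| $(m,n)$ | $U$ | $\bar U$ | $F[G^m,G^n]$ | $F[G^n,G^m]$ |
|---|---|---|---|---|
| $(1,5)$ | $(3\ell-2)/36$ | $(3\ell-4)/36$ | $(2-3\ell)/12$ | $\ell/12$ |
| $(2,4)$ | $-1/9$ | $(1-3\ell)/9$ | $(1+2\ell)/6$ | $-1/6$ |
| $(3,3)$ | $-1/12$ | $7/12$ | $-1/4$ | $-1/4$ |

In $q_6+q_7$ these kernels carry the following coefficients:

| | $g_2^2\xi_2^2$ | $g_2^2\xi_1\xi_2$ | $g_2^2\xi_1^2$ | $g_1^2\xi_2^2$ | $g_1^2\xi_1\xi_2$ | $g_1^2\xi_1^2$ |
|---|---|---|---|---|---|---|
| $U_{15}$ | 21/2 | 5 | 3/2 | 3/2 | 3 | 5/2 |
| $U_{24}$ | −3 | 2 | 2 | 3 | 3 | 1 |
| $U_{33}$ | 9/2 | 1 | 1/2 | −1/2 | 2 | 1/2 |
| $\bar U_{15}$ | 33/2 | 7 | 3/2 | 3/2 | 1 | 1/2 |
| $\bar U_{24}$ | 12 | 4 | 0 | 0 | 0 | 0 |
| $\bar U_{33}$ | 15/2 | 1 | 0 | 1/2 | 0 | 0 |

**The $y_b^2$ term of $\beta_{A'_t}$.** We take this term from the supertrace formula, Eq. (2.1) of [1], on a background of $\tilde t$, $\tilde t^c$ and $d$.

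- The $\tilde b^cH_u^{+*}$ scalar mass entry is $-y_b(A_b'^*\tilde t+y_t\tilde t^{c*}d)$. Twice its squared modulus gives $-2y_b^2A'_b$.
- The bottom–higgsino mass matrix has determinant $y_b(\mu d-y_t\tilde t^c\tilde t)$. Four times its squared modulus gives $4y_b^2\mu$.

Since $A'_f=\mu$ must be preserved by the running, the full term is $3y_b^2A'_t+2y_b^2(2\mu-A'_t-A'_b)$, and similarly for $t\leftrightarrow b$. The last bracket has the opposite sign in Eqs. (3.5g) and (3.5i) of the arXiv text of [1].
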